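# Exact Assessment of BCS-BEC Crossover Theories above $T_c$: Position and Width of the Pseudogap Branches in Ultra-Cold Fermi Gases

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Nozières–Schmitt-Rink (NSR) and extended BCS-Leggett theories describe the pseudogap of a Fermi gas differently, and each has been argued to hold in its own temperature range. We address this question without a t-matrix approximation, for the zero-range gas in the thermodynamic limit. First, we prove that the dilute gas on the BEC side has a pseudogap. Its spectral weight concentrates on two branches with the BCS-Leggett dispersion, from zero temperature to far above $T_c$. Second, we prove that at any coupling, including unitarity, and at any polarization, the lower branch at large momentum has a line shape equal to the Fourier transform of the pair correlation function. This is the convolution form of NSR theory. Its width grows linearly with momentum, and a narrower component exists only in the presence of long range pair coherence. A broadened BCS self energy with constant damping therefore cannot be exact at any normal state temperature. The proofs rest on an identity which expresses the Hamiltonian as a sum of squares.

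## I. INTRODUCTION

A Fermi gas near a Feshbach resonance is the simplest system in which to ask what pairing without condensation does to the single particle spectrum. The Hamiltonian is known, and momentum resolved radio frequency (RF) spectroscopy measures the spectral function $A(\mathbf k,\omega)$ directly. Nevertheless, most of what theory says about this function comes from summing a selected class of diagrams. Our goal is to establish features of the pseudogap which hold for the Hamiltonian itself, and to use them to judge the approximate theories.

### 1. Status of the Crossover Theories

Chien, Guo, He and Levin [1] compared two t-matrix schemes. In extended BCS-Leggett theory the normal state self energy is taken to be

$$\Sigma(\mathbf k,\omega)=\frac{\Delta^2}{\omega+\xi_{\mathbf k}+i\gamma},\tag{1}$$

where $\xi_{\mathbf k}=\epsilon_{\mathbf k}-\mu$ and $\gamma$ is small and momentum independent. In NSR theory [2] the self energy is a convolution over pair momenta, and the lines are much broader. From numerical spectra, Ref. [1] concluded that the first description suits the vicinity of $T_c$ and the second suits higher temperatures.

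Equation (1) has since been used to analyze experiments [3]. The full convolution has been evaluated numerically [4], and corrections beyond the ladder have been added [5]. A two branch spectrum in the BEC limit has long been known within t-matrix theory [6]. None of these calculations bounds the diagrams it omits.

Two rigorous results are close to ours. Goto [7] proved that the zero-range gas is stable, and that for $a>0$ its energy per atom is at least $-E_b/2$, where $E_b$ is the dimer binding energy. That work does not treat spectra. Grover [8] proved a strict single particle gap for the attractive Hubbard model. His condition requires pairs no larger than a lattice spacing, so it does not survive the continuum limit.

At large momentum, Schneider and Randeria [9] showed that Tan's $k^{-4}$ tail [10] implies back-bending spectral weight. Its broadening has been studied in approximate theories [9,11,12]. In nuclear physics the corresponding convolution formula is obtained from a factorization ansatz [13], and the underlying idea is the impulse approximation for helium [14]. We know of no previous proof of this formula for a strongly interacting gas at nonzero density.

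### 2. The Fermionic Spectral Function

We set $\hbar=k_B=2m=1$ and write $\int_\omega=\int d\omega/2\pi$. The gas is in a grand canonical Gibbs state of volume $V=L^3$ and total density $n=N/V$. With $f(\omega)$ the Fermi function, $fA$ and $(1-f)A$ are the occupied and unoccupied spectra of one spin.

The interaction is regularized on a lattice of spacing $\ell$. The symbol $\lesssim$ means an inequality up to a constant. All bounds hold for sufficiently small $\ell$ and large $L$, with constants independent of both. They therefore pass to the zero-range and thermodynamic limits.

**Result 1 (position of the branches).** Consider an unpolarized gas with $a>0$ and $E_b=2\kappa^2$, so that $\kappa\to1/a$. Define

$$\eta=\frac{n}{\kappa^3}+\frac{T}{\kappa^2}\ln\frac{\kappa^3}{n}.\tag{2}$$

If $n/\kappa^3$ and $\eta$ are below a numerical constant, then $|\mu+\kappa^2|\lesssim\eta\kappa^2$, and for each fixed $\Lambda\ge1$

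$$\frac1N\sum_{|\mathbf k|\le\Lambda\kappa}\int_\omega fA\,\min\Big\{1,\frac{(\omega+\xi_{\mathbf k})^2}{\kappa^4}\Big\}\lesssim\eta^{1/4},\tag{3}$$

$$\frac1{V\kappa^3}\sum_{|\mathbf k|\le\Lambda\kappa}\int_\omega(1-f)A\,\min\Big\{1,\frac{(\omega-\xi_{\mathbf k})^2}{\kappa^4}\Big\}\lesssim\eta^{1/4}.\tag{4}$$

The constants depend only on $\Lambda$. The fraction of atoms with $|\mathbf k|>\Lambda\kappa$ is $O(\Lambda^{-1/2})$.

As $k_Fa\to0$, the condition $\eta\ll1$ allows $T/T_F$ to be arbitrarily large. The result thus covers the superfluid, the transition, and a wide part of the normal phase.

**Result 2 (shape of the lower branch).** Fix any scattering length and any $T>0$. Let the chemical potentials, which may differ, the density and the energy density be bounded. Let $\Gamma(\mathbf x)=\langle\Delta^\dagger_{\mathbf x}\Delta_0\rangle$ be the correlation function of the pair field defined in Eq. (7). For every real $s$, and every smooth real $F$ with compact support away from the origin,

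$$\frac1{Vk_0^3}\sum_{\mathbf k}F\Big(\frac{\mathbf k}{k_0}\Big)^2\,4\epsilon_{\mathbf k}^2\int_\omega fA\;e^{-is(\omega+\xi_{\mathbf k})/k_0}-\int\frac{d^3p}{(2\pi)^3}F(\mathbf p)^2\,\Gamma(2s\mathbf p)\longrightarrow0\tag{5}$$

as $k_0\to\infty$. The limits $\ell\to0$ and $L\to\infty$ are taken first.

Write $\Gamma(\mathbf x)=\sum_{\mathbf q}C_{\mathbf q}e^{-i\mathbf q\cdot\mathbf x}$, where $C_{\mathbf q}\ge0$. By Lévy's continuity theorem, Eq. (5) states that

$$f(\omega)A(\mathbf k,\omega)\simeq\frac{2\pi}{4\epsilon_{\mathbf k}^2}\sum_{\mathbf q}C_{\mathbf q}\,\delta(\omega+\xi_{\mathbf k}-2\mathbf k\cdot\mathbf q),\tag{6}$$

in the sense of weak convergence in the variables $\mathbf k/k_0$ and $(\omega+\xi_{\mathbf k})/k_0$. The case $s=0$ is Tan's relation, with contact $\Gamma(0)/4$.

Sections II and III develop the tools. Section IV proves Result 1 and Section V proves Result 2. In Section VI we compare with the crossover theories and discuss RF signatures of $T_c$ and polarized gases. Section VII gives our conclusions.

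## II. THE HAMILTONIAN AS A SUM OF SQUARES

### A. Model and Notation

Let $c_{\mathbf x}$ and $d_{\mathbf x}$ annihilate up and down atoms on a periodic cubic lattice, with $\int d\mathbf x=\ell^3\sum_{\mathbf x}$. The Hamiltonian is

$$H=\int d\mathbf x\,\big[c^\dagger_{\mathbf x}\epsilon\,c_{\mathbf x}+d^\dagger_{\mathbf x}\epsilon\,d_{\mathbf x}-U^{-1}\Delta^\dagger_{\mathbf x}\Delta_{\mathbf x}\big],\qquad\Delta_{\mathbf x}=Ud_{\mathbf x}c_{\mathbf x}.\tag{7}$$

Here $-\epsilon$ is the nearest neighbor Laplacian, so that $\epsilon_{\mathbf k}\to k^2$. As usual [15], $U^{-1}$ is the Brillouin zone integral $\int d^3k/[(2\pi)^32\epsilon_{\mathbf k}]$ minus $1/8\pi a$. With $K=H-\mu N$,

$$[K,c_{\mathbf x}]=-\xi c_{\mathbf x}+d^\dagger_{\mathbf x}\Delta_{\mathbf x},\qquad[K,d_{\mathbf x}]=-\xi d_{\mathbf x}-c^\dagger_{\mathbf x}\Delta_{\mathbf x}.\tag{8}$$

We write $c(g)=\int g\,c_{\mathbf x}$ and $c^\dagger(g)=\int g\,c^\dagger_{\mathbf x}$, both linear in $g$, and likewise for $d$. The operator norm is $\|O\|$, and the thermal norm is $\|O\|_\rho=\langle O^\dagger O\rangle^{1/2}$. The Pauli principle and translation invariance give

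$$\|c(g)\|=\|g\|_2,\qquad\|c(g)\|_\rho^2\le n\,\sup_{\mathbf k}|\hat g(\mathbf k)|^2.\tag{9}$$

### B. The Identity

For $\lambda>0$ define

$$e=\epsilon+\lambda^2,\qquad P=P_{\mathbf x,t}=e^{-te}\delta_{\mathbf x},\qquad w(t)=\|P\|_2^2.$$

Then $\int_0^\infty w\,dt=I(\lambda)\equiv V^{-1}\sum_{\mathbf k}1/2e_{\mathbf k}$. Introduce the operators

$$\mathcal A^\uparrow_{\mathbf x,t}=c(eP)-\tfrac12d^\dagger(P)\Delta_{\mathbf x},\qquad\mathcal A^\downarrow_{\mathbf x,t}=d(eP)+\tfrac12c^\dagger(P)\Delta_{\mathbf x},$$

$$\mathcal B^\uparrow_{\mathbf x,t}=\tfrac12d(P)\Delta_{\mathbf x},\qquad\mathcal B^\downarrow_{\mathbf x,t}=\tfrac12c(P)\Delta_{\mathbf x}.$$

They obey the exact identity

$$Q\equiv H+\lambda^2N=2\sum_\sigma\int d\mathbf x\int_0^\infty\!dt\,\big(\mathcal A^{\sigma\dagger}\mathcal A^\sigma+\mathcal B^{\sigma\dagger}\mathcal B^\sigma\big)+\big[U^{-1}-I(\lambda)\big]\int d\mathbf x\,\Delta^\dagger_{\mathbf x}\Delta_{\mathbf x}.\tag{10}$$

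To verify it, expand the squares. There are three contributions.

1. The terms without $\Delta$ give the kinetic energy plus $\lambda^2N$, because $2\int_0^\infty e_{\mathbf k}^2e^{-2te_{\mathbf k}}dt=e_{\mathbf k}$.
2. The cross terms give $-2U^{-1}\int\Delta^\dagger\Delta$. This follows from $d(P)c(eP)+d(eP)c(P)=-\partial_t[d(P)c(P)]$, which integrates to $d_{\mathbf x}c_{\mathbf x}$.
3. The remaining terms give $I(\lambda)\int\Delta^\dagger\Delta$, because $\{d(P),d^\dagger(P)\}=w(t)$, and likewise for $c$.

In the continuum limit the bracket in Eq. (10) tends to $(\lambda-1/a)/8\pi$. We always choose $\lambda$ to make it nonnegative. For $a>0$ it vanishes at $\lambda=\kappa$, which recovers the bound $H\ge-\kappa^2N$ of Ref. [7] by a different route. Completing a square with the two-body scattering solution is also used for the dilute repulsive gas [16]. Here the construction is exact at any coupling.

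### C. The Pair Field is Nearly a Bounded Operator

Let $\bar Q=\langle Q\rangle/V$, and drop the superscript $\uparrow$. By Eq. (10) and translation invariance, every interval $[t_0,2t_0]$ contains a $t$ such that, for all $\mathbf x$,

$$\|\mathcal A_{\mathbf x,t}\|_\rho^2+\|\mathcal B_{\mathbf x,t}\|_\rho^2\le\bar Q/2t_0.\tag{11}$$

Multiplying $\mathcal A$ by $d(P)$ gives

$$\tfrac12w\,\Delta_{\mathbf x}=d(P)c(eP)-d(P)\mathcal A+d^\dagger(P)\mathcal B.$$

For $t_0\le\lambda^{-2}$, $w(t)$ is of order $t_0^{-3/2}$. The operator $\tilde\Delta_{\mathbf x}=(2/w)\,d(P)c(eP)$ therefore satisfies

$$\|\Delta_{\mathbf x}-\tilde\Delta_{\mathbf x}\|_\rho\lesssim t_0^{1/4}\bar Q^{1/2}.\tag{12}$$

At fixed $t_0$, Eq. (9) shows that $\tilde\Delta_{\mathbf x}$ is bounded and Lipschitz in $\mathbf x$, and that

$$\|\tilde\Delta_{\mathbf x}\|_\rho\lesssim\sqrt n,\qquad\|\tilde\Delta_{\mathbf x}-\tilde\Delta_{\mathbf y}\|_\rho\lesssim|\mathbf x-\mathbf y|\sqrt n.\tag{13}$$

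In particular $\theta\equiv\Gamma(0)\lesssim n+\bar Q$.

### D. Energy of an Excitation

The total energy is extensive and cannot control a local excitation uniformly in $V$. We use instead the Hermitian form

$$\mathcal E(O,O')=\langle O^\dagger[K,O']\rangle,\qquad\mathcal E(O)=\mathcal E(O,O).$$

Let $\mu_O$ be the spectral measure of $[K,\cdot\,]$ in the vector $O$, for the inner product $\langle O^\dagger O'\rangle$. It has mass $\|O\|_\rho^2$ and first moment $\mathcal E(O)$. Detailed balance gives $\int e^{-x/T}d\mu_O(x)=\langle OO^\dagger\rangle\le\|O\|^2$. Jensen's inequality then yields the energy–entropy inequality [17]

$$\mathcal E(O)\ge-T\|O\|_\rho^2\ln\frac{\|O\|^2}{\|O\|_\rho^2}\ge-T\|O\|\,\|O\|_\rho.\tag{14}$$

If $\sum_jW_j^\dagger W_j=1$, direct expansion gives

$$\sum_j\mathcal E(W_jO)=\mathcal E(O)+\Big\langle O^\dagger\Big(\sum_jW_j^\dagger KW_j-K\Big)O\Big\rangle.\tag{15}$$

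With two terms in the sum, Eq. (14) shows that each is at most the right side plus $T\|O\|^2$.

## III. PROPAGATION OF AN ADDED ATOM

We now show that an added atom moves freely as long as the region it crosses is nearly empty. Choose a length $R$ with $\sigma\equiv nR^3\le1$ and a momentum $k\ge1/R$. Put $\Omega=k^2+|\mu|+T$. For either spin and any time $u$,

$$\frac1{Vk^3}\sum_{|\mathbf k'|\le k}\int_\omega(1-f)A(\mathbf k',\omega)\,\big|e^{i(\omega-\xi_{\mathbf k'})u}-1\big|^2\lesssim\sigma+|u|\Big[R^{-2}+T+\sqrt{\Omega\,(nR+T\sqrt\sigma)}\Big].\tag{16}$$

**The wave packet.** Take $|\mathbf k_c|\le k$ and a fixed smooth $h\ge0$ supported in the unit ball. Define

$$g_u(\mathbf x)=R^{-3/2}e^{i(\mathbf k_c\cdot\mathbf x+\xi_{\mathbf k_c}u)}\,h\big((\mathbf x-\mathbf x_u)/R\big),\qquad\mathbf x_u=-u\nabla\epsilon_{\mathbf k_c}.$$

Taylor expansion gives $\|\partial_ug_u-i\xi g_u\|_2\lesssim R^{-2}$ and $\|\xi g_u\|_2\lesssim\Omega$.

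**Removing the interaction.** Let

$$\varphi_u(\mathbf x)=\min\{1,e^{1-|\mathbf x-\mathbf x_u|/R}\},\qquad\mathcal N=\int\varphi_u\,d^\dagger_{\mathbf x}d_{\mathbf x},$$

so that $\langle\mathcal N\rangle\lesssim\sigma$. Define $\Pi=\cos\vartheta(\mathcal N)$ and $\tilde\Pi=\cos\tilde\vartheta(\mathcal N)$. The angles rise smoothly from $0$ to $\pi/2$ on $[0,\frac14]$ and on $[\frac12,1]$, respectively, and are constant elsewhere.

Both cutoffs vanish if a down atom lies in the support of $g_u$. On their ranges, the interaction terms in $[K,c^\dagger(g_u)]$ and $[K,c(\bar g_u)]$ therefore vanish identically.

A hop from $\mathbf x$ changes $\mathcal N$ by $O(\ell\varphi_u(\mathbf x)/R)$. Hence $\tilde\Pi[K,\Pi]=[K,\Pi]$. Also, if $\Phi$ is the sine or cosine of either angle,

$$\pm[\Phi,[K,\Phi]]\lesssim R^{-2}\min\{\mathcal N,1\}.\tag{17}$$

Now let $\|O\|\lesssim1$. Two operations raise $\mathcal E(O)$ by at most a constant times $\Omega$.

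1. *Multiplication by $\Pi$ or $\tilde\Pi$.* Apply Eq. (15) with the cosine and sine as $W_1,W_2$. The correction is half the sum of the double commutators in Eq. (17), as in the IMS localization formula [18].
2. *Multiplication by $c^\dagger(g_u)$ or $c(\bar g_u)$, when $O$ begins with a cutoff.* Apply Eq. (15) with these two operators, normalized, as $W_1,W_2$. The correction $\sum_jW_j^\dagger[K,W_j]$ then contains only kinetic terms.

Define $Z_u=c^\dagger(g_u)\Pi_u$ and $Y_u=e^{iKu}Z_0e^{-iKu}$. Starting from $\mathcal E(1)=0$, and noting that time evolution preserves $\mathcal E$, we obtain

$$\mathcal E(O')\lesssim\Omega\quad\text{for}\quad O'=c(\bar g_u)\tilde\Pi Y_u\ \ \text{and}\ \ O'=c(\bar g_u)\tilde\Pi Z_u.\tag{18}$$

**Growth of the error.** For $D=Y_u-Z_u$,

$$\partial_u\|D\|_\rho^2=2\,\mathrm{Re}\Big\langle D^\dagger\Big(c^\dagger(i\xi g_u-\partial_ug_u)\Pi-c^\dagger(g_u)\,\partial_u\Pi+ic^\dagger(g_u)[K,\Pi]\Big)\Big\rangle.\tag{19}$$

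The first term is $O(R^{-2})$. The second is $O(k\sqrt{nR})$, because $|\partial_u\varphi_u|\lesssim k\varphi_u/R$.

After inserting $\tilde\Pi$, the third term is a combination of the two quantities $\mathcal E(O',\Pi-1)$, with $O'$ from Eq. (18). We have $\|\Pi-1\|_\rho^2\lesssim\sigma$, and by Eq. (17)

$$\mathcal E(\Pi-1)=\tfrac12\langle[\Pi,[K,\Pi]]\rangle\lesssim nR.$$

Apply Eq. (14) to $\Pi-1+\alpha O'$, with complex $|\alpha|\lesssim1$ and the least favorable phase. This gives

$$|\mathcal E(O',\Pi-1)|\lesssim\frac{nR+T\sqrt\sigma}{|\alpha|}+|\alpha|\Omega+T.$$

Choosing $|\alpha|^2=(nR+T\sqrt\sigma)/\Omega$ bounds Eq. (19) by the square bracket in Eq. (16).

Finally, $\|Z_u-c^\dagger(g_u)\|_\rho^2\lesssim\sigma$ and $\|g_u-e^{i\xi u}g_0\|_2\lesssim|u|/R^2$. The right side of Eq. (16) therefore bounds

$$\big\|e^{iKu}c^\dagger(g_0)e^{-iKu}-c^\dagger(e^{i\xi u}g_0)\big\|_\rho^2=\frac1V\sum_{\mathbf k'}|\hat g_0(\mathbf k')|^2\int_\omega(1-f)A\,\big|e^{i(\omega-\xi_{\mathbf k'})u}-1\big|^2.$$

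Within a distance $1/R$ of $\mathbf k_c$ we have $|\hat g_0|^2\gtrsim R^3$. Covering $|\mathbf k'|\le k$ by $O(k^3R^3)$ such balls proves Eq. (16).

## IV. SPECTRAL FUNCTION ON THE BEC SIDE

In this section $\lambda=\kappa=1$ and $\delta\mu=\mu+1$, so that $K=Q-\delta\mu N$.

### A. Energy and Chemical Potential

The definition of $\mathcal A$ gives

$$\frac1V\sum_{\mathbf k}e_{\mathbf k}^2e^{-2te_{\mathbf k}}n_{\mathbf k}=\|c(eP)\|_\rho^2\le2\|\mathcal A_{\mathbf x,t}\|_\rho^2+\tfrac12w(t)\theta.$$

Multiplying by $t^{3/4}$ and integrating over $0<t<1$ yields

$$\frac1V\sum_{\mathbf k}e_{\mathbf k}^{1/4}n_{\mathbf k}\lesssim n+\bar Q.\tag{20}$$

Next compare the Gibbs state with the product state proportional to $\prod_{\mathbf k\sigma}(n/e_{\mathbf k}^2)^{\hat n_{\mathbf k\sigma}}$. Positivity of the relative entropy, together with Eq. (20), bounds the entropy density $\bar S$:

$$\bar S\le\frac1V\sum_{\mathbf k\sigma}\Big[n_{\mathbf k}\ln\frac{e_{\mathbf k}^2}{n}+\frac n{e_{\mathbf k}^2}\Big]\lesssim n\ln\frac1n+\bar Q.\tag{21}$$

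As a trial state, take the BCS wave function with $u_{\mathbf k}v_{\mathbf k}=\alpha/2e_{\mathbf k}$, where $0\le\alpha\le1$ and $v_{\mathbf k}^2\le\frac12$. Then

$$(u_{\mathbf k}v_{\mathbf k})^2\le v_{\mathbf k}^2\le(u_{\mathbf k}v_{\mathbf k})^2+4(u_{\mathbf k}v_{\mathbf k})^4.$$

The terms of order $\alpha^2$ in the trial value of $\bar Q$ cancel because $U^{-1}=I(1)$, and the Hartree term is negative. The trial value is thus at most a constant times $\alpha^4$, while the trial density obeys $n'\gtrsim\alpha^2$. The Gibbs variational principle gives

$$\bar Q-\delta\mu\,n-T\bar S\le Cn'^2-\delta\mu\,n'.$$

We use this with $n'=n$, $0$ and $2n$. For small $\eta$, Eq. (21) then implies

$$\bar Q\lesssim\eta n,\qquad|\delta\mu|\lesssim\eta,\qquad\theta\lesssim n.\tag{22}$$

Equation (20) now gives the stated bound on the fraction of atoms with $|\mathbf k|>\Lambda$.

### B. The Upper Branch

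In Eq. (16) take $k=\Lambda$, $R=n^{-1/6}$ and $0\le u\le1$. Since $n,T\le\eta$, the right side is $O(\eta^{1/3})$. Integrating over $u$ with

$$\int_0^1|e^{iyu}-1|^2du\gtrsim\min\{1,y^2\}\tag{23}$$

proves Eq. (4).

### C. The Lower Branch

Write the equation of motion as

$$[Q,c(g)]=c(eg)+r(g),\qquad r(g)=\int g\,d^\dagger_{\mathbf x}\Delta_{\mathbf x}-2c(eg).\tag{24}$$

Without $r$, a hole would have the downward dispersion exactly. We show that $r$ is small.

Take $g_s=e^{-(1-is)e}\delta_0$ with $0\le s\le1$, and let $\varphi(\mathbf x)=(1+|\mathbf x|)^{-4}$. The Fourier transform of $g_s$ is smooth with Gaussian decay. Hence $g_s$ and its lattice gradient are bounded by a constant times $\varphi$. In this subsection $\mathcal N=\int\varphi\,d^\dagger_{\mathbf x}d_{\mathbf x}$.

**Bound on the residual.** For every operator $O$,

$$|\langle O^\dagger r(g_s)\rangle|\lesssim\eta^{1/4}\sqrt n\;\langle O^\dagger(1+\mathcal N)O\rangle^{1/2}.\tag{25}$$

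To prove this, choose $\tau\in[\sqrt\eta,2\sqrt\eta]$ satisfying Eq. (11), and let $G=e^{-\tau\epsilon}$. The definition of $\mathcal A$ gives, for $g=g_s$,

$$r(g)=-2e^\tau\!\int g\,\mathcal A_{\mathbf x,\tau}+2c\big(e(G-1)g\big)+\int d\mathbf y\,d^\dagger_{\mathbf y}\,\Xi_{\mathbf y},$$

$$\Xi_{\mathbf y}=\int d\mathbf x\,G(\mathbf y-\mathbf x)\big[g(\mathbf y)\Delta_{\mathbf y}-g(\mathbf x)\Delta_{\mathbf x}\big].$$

The first term has thermal norm $O(\sqrt{\eta n/\tau})$. The second has thermal norm $O(\tau\sqrt n)$, by Eq. (9).

For the third, Eqs. (12) and (13) with $t_0=1$ give

$$\|\Delta_{\mathbf y}-\Delta_{\mathbf x}\|_\rho\lesssim\big(|\mathbf x-\mathbf y|+\sqrt\eta\big)\sqrt n.$$

We also have $|g(\mathbf y)-g(\mathbf x)|\lesssim\varphi(\mathbf y)\,|\mathbf x-\mathbf y|\,(1+|\mathbf x-\mathbf y|)^4$. The kernel $G$ is a random walk distribution, with $\int G(\mathbf x)|\mathbf x|(1+|\mathbf x|)^4d\mathbf x\lesssim\sqrt\tau$. Therefore

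$$\|\Xi_{\mathbf y}\|_\rho\lesssim\varphi(\mathbf y)\,\eta^{1/4}\sqrt n.$$

Moving $d^\dagger_{\mathbf y}$ onto $O^\dagger$ and using $\int\varphi\,\|d_{\mathbf y}O\|_\rho\lesssim\langle O^\dagger\mathcal NO\rangle^{1/2}$ proves Eq. (25).

**Bound on the local density.** The operator $\mathcal N$ commutes with $c(g_s)$. Equation (9) therefore gives $\langle O^\dagger(1+\mathcal N)O\rangle\lesssim n$ for $O=c(g_s)$. We need the same bound for the exactly evolved operator

$$Y_s=e^{iQs}c(g_0)e^{-iQs}.$$

Its thermal norm is independent of $s$. So is $\mathcal E(Y_s)$, which is $O(n)$ by Eqs. (22), (24) and (25) at $s=0$.

Let $M(s)=\langle Y_s^\dagger\mathcal NY_s\rangle$ and $J=i[K,\mathcal N]$, so that $M'=-\langle Y_s^\dagger JY_s\rangle$. The unitary $W=e^{i\alpha\mathcal N}$ only attaches phases to the hopping terms. Expanding these phases gives

$$W^\dagger KW-K\le\alpha J+C\alpha^2\mathcal N.$$

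Apply the first inequality in Eq. (14), and Eq. (15), to $WY_s$. Since $T\ln(1/n)\le\eta$, we find for every real $\alpha$

$$-Cn\le\mathcal E(WY_s)\le Cn-\alpha M'+C\alpha^2M.$$

Hence $|M'|\lesssim\sqrt{nM}$. As $M(0)\lesssim n$, it follows that $M(s)\lesssim n$ for $s\le1$.

**Completion of the proof.** The difference $D=Y_s-c(g_s)$ obeys $\partial_sD=i[Q,D]+ir(g_s)$. Thus

$$\partial_s\|D\|_\rho^2\le2|\langle D^\dagger r(g_s)\rangle|\lesssim\eta^{1/4}n.$$

On the other hand,

$$\|D\|_\rho^2=\frac1V\sum_{\mathbf k}e^{-2e_{\mathbf k}}\int_\omega fA\,\big|e^{i(\omega+\xi_{\mathbf k}+2\delta\mu)s}-1\big|^2.$$

Integrating over $s$ with Eq. (23), and using $|\delta\mu|\lesssim\eta$, proves Eq. (3). This completes the proof of Result 1.

## V. LINE SHAPE AT ARBITRARY COUPLING

Fix $\lambda>\max(1/a,0)$, so that $\bar Q$ is nonnegative and bounded. Given $\delta>0$, use Eq. (12) to choose $\tilde\Delta$ with $\|\Delta_{\mathbf x}-\tilde\Delta_{\mathbf x}\|_\rho\le\delta$. In this section $o(1)$ refers to $k_0\to\infty$ at fixed $\delta$, and the constants in $O(\delta)$ do not depend on $\delta$.

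Put $\hat g(\mathbf k)=k_0^{-3/2}F(-\mathbf k/k_0)$, $u=s/k_0$ and $g_u=e^{i\xi u}g$. A difference between the two chemical potentials contributes only a phase $1+O(u)$. Up to $o(1)$, the first term of Eq. (5) is

$$\mathcal C=\Big\langle\big[2c(eg_u)\big]^\dagger\,e^{iKu}\,2c(eg)\,e^{-iKu}\Big\rangle.\tag{26}$$

### A. Removing a Fast Atom Removes a Pair

Choose $t\in[k_0^{-2},2k_0^{-2}]$ satisfying Eq. (11), and let $j=e^{te}g$. The definition of $\mathcal A$ gives

$$2c(eg)=2\int j\,\mathcal A_{\mathbf x,t}+\int j(\mathbf x)\,d^\dagger(P_{\mathbf x,t})\,\Delta_{\mathbf x}.$$

By scaling, $\int|j|\lesssim k_0^{-3/2}$, $\int|\mathbf x||j|\lesssim k_0^{-5/2}$ and $\|P\|_2\lesssim k_0^{3/2}$. The first term therefore has thermal norm $O(k_0^{-1/2})$. In the second term, replacing $\Delta_{\mathbf x}$ by $\tilde\Delta_0$ costs $O(\delta)+o(1)$. Since $\int j(\mathbf x)P_{\mathbf x,t}\,d\mathbf x=g$,

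$$\big\|2c(eg)-d^\dagger(g)\tilde\Delta_0\big\|_\rho=O(\delta)+o(1).\tag{27}$$

### B. The Pair Field is Frozen and the Partner Moves Freely

We first check that $\mathcal E(\tilde\Delta_0)$ is bounded at fixed $\delta$. The kinetic part of the commutator is a bounded operator. By Eq. (8), the interaction part of $[K,d(P)c(eP)]$ is

$$\int d\mathbf x\,\Big[P(\mathbf x)\,(eP)(\mathbf x)-P(\mathbf x)\,c^\dagger_{\mathbf x}c(eP)-(eP)(\mathbf x)\,d^\dagger_{\mathbf x}d(P)\Big]\Delta_{\mathbf x}.$$

The fields $c_{\mathbf x}$ and $d_{\mathbf x}$ commute with $\tilde\Delta_0$. Moving their adjoints onto $\tilde\Delta_0^\dagger$ bounds each contribution by a constant times $(1+\sqrt n)\sqrt\theta$.

For $x<0$ we have $|x|\le Te^{-x/T}$. Therefore

$$\int|x|\,d\mu_{\tilde\Delta_0}(x)\le\mathcal E(\tilde\Delta_0)+2T\|\tilde\Delta_0\|^2\lesssim1.\tag{28}$$

In particular, $\|e^{iKu}\tilde\Delta_0e^{-iKu}-\tilde\Delta_0\|_\rho^2\lesssim|u|=o(1)$.

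Now let $D=e^{iKu}d^\dagger(g)e^{-iKu}-d^\dagger(g_u)$, which is a bounded operator. Equation (16), with $k$ of order $k_0$ and $R=k_0^{-1/3}$, gives $\|D\|_\rho^2\lesssim k_0^{-1/6}$.

We need this smallness for $D\tilde\Delta_0$ as well. Let $B_M$ be the Gaussian time average of $\tilde\Delta_0$ which multiplies its component of frequency $x$ by $e^{-x^2/M^2}$. By Eq. (28), $\|\tilde\Delta_0-B_M\|_\rho^2\lesssim1/M$. Completing the square in the Gaussian gives

$$\big\|e^{K/2T}B_Me^{-K/2T}\big\|\le e^{M^2/16T^2}\|\tilde\Delta_0\|.$$

Commuting $B_M$ past the square root of the density matrix, we obtain

$$\|D\tilde\Delta_0\|_\rho\lesssim M^{-1/2}+e^{M^2/16T^2}\|D\|_\rho.$$

Taking $k_0\to\infty$ and then $M\to\infty$ shows that $\|D\tilde\Delta_0\|_\rho=o(1)$. Together with Eq. (27), this gives

$$\big\|e^{iKu}\,2c(eg)\,e^{-iKu}-d^\dagger(g_u)\tilde\Delta_0\big\|_\rho=O(\delta)+o(1).\tag{29}$$

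### C. Evaluation of the Overlap

Let $\chi$ be smooth and compactly supported, with $0\le\chi\le1$ and $\chi=1$ near the support of $F(-\,\cdot)$. Define $m$ by $\hat m(\mathbf k)=e^{i\xi_{\mathbf k}u}\chi(\mathbf k/k_0)$, so that $m*g=g_u$. The first two derivatives of $\hat m$ are bounded, which gives

$$\|m\|_1\lesssim\|(1+|\mathbf z|^2)m\|_2\lesssim k_0^{3/2}.$$

Let $g^{\mathbf z}$ be $g$ translated by $\mathbf z$. The translates of the error in Eq. (27) have a Gram matrix which is diagonal in momentum. Since $|\hat m|\le1$, superposing them with amplitude $m(\mathbf z)$ does not increase the norm:

$$\Big\|2c(eg_u)-\int d\mathbf z\,m(\mathbf z)\,d^\dagger(g^{\mathbf z})\tilde\Delta_{\mathbf z}\Big\|_\rho=O(\delta)+o(1).\tag{30}$$

Insert Eqs. (29) and (30) in Eq. (26), and anticommute $d(\bar g^{\mathbf z})$ with $d^\dagger(g_u)$. The exchange term is at most

$$\|m\|_1\,\|\tilde\Delta\|^2\,\|d(\bar g_u)\|_\rho\,\|d(\bar g)\|_\rho\lesssim k_0^{-3/2},$$

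by Eq. (9). Writing $\langle\tilde\Delta^\dagger_{\mathbf z}\tilde\Delta_0\rangle=\sum_{\mathbf q}\tilde C_{\mathbf q}e^{-i\mathbf q\cdot\mathbf z}$, the direct term is

$$\sum_{\mathbf q}\tilde C_{\mathbf q}\,\frac1V\sum_{\mathbf k}|\hat g(\mathbf k)|^2\,e^{iu(\epsilon_{\mathbf k}-\epsilon_{\mathbf k-\mathbf q})}\,\chi\Big(\frac{\mathbf k-\mathbf q}{k_0}\Big).$$

By Eq. (13), $\sum_{\mathbf q}q^2\tilde C_{\mathbf q}$ is bounded, so the limit may be taken term by term. With $\mathbf k=-k_0\mathbf p$, the phase tends to $e^{-2is\mathbf p\cdot\mathbf q}$ and $\chi$ tends to 1. Hence

$$\mathcal C=\int\frac{d^3p}{(2\pi)^3}F(\mathbf p)^2\,\langle\tilde\Delta^\dagger_{2s\mathbf p}\tilde\Delta_0\rangle+O(\delta)+o(1).$$

Replacing $\tilde\Delta$ by $\Delta$ costs another $O(\delta)$. Letting $\delta\to0$ proves Result 2.

## VI. COMPARISON WITH THE CROSSOVER THEORIES

### A. Dispersion and Density of States

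Reference [1] uses two criteria for a pseudogap: a two-peak spectral function and a depleted density of states. Result 1 establishes both, in terms of integrated spectral weight. The occupied and unoccupied weights concentrate at $\omega=-\xi_{\mathbf k}$ and $\omega=+\xi_{\mathbf k}$, where $\xi_{\mathbf k}\simeq\epsilon_{\mathbf k}+E_b/2$. These are the BCS-Leggett branches $\mp\sqrt{\xi_{\mathbf k}^2+\Delta^2}$ in the dilute limit.

Now fix $0<b<1$ and consider momenta $|\mathbf k|\le\Lambda\kappa$. For $\omega\le0$ we have $A\le2fA$. The window $-bE_b/2\le\omega\le0$ therefore holds a fraction $O(\eta^{1/4})$ of the weight of the lower branch. In the same way, $0\le\omega\le bE_b/2$ holds a fraction $O(\eta^{1/4})$ of the weight of the upper branch.

The proof makes no use of condensation. In this regime the BCS-like dispersion is therefore not confined to the neighborhood of $T_c$. It persists for all $T\ll E_b/\ln(\kappa^3/n)$.

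### B. Damping and the Signature of $T_c$ in the RF Spectrum

At large $k$, Eq. (1) gives a lower branch of half width $\gamma$ and weight $\Delta^2/4\xi_{\mathbf k}^2$. On the scale of Eq. (5), a constant $\gamma$ produces a delta function. Agreement with Result 2 would then require $\Gamma(\mathbf x)=\Delta^2$ at all distances, which means complete pair coherence. This fails at every normal state temperature, however close to $T_c$. By contrast, a t-matrix convolution over pair momenta has the form of Eq. (6), although its $C_{\mathbf q}$ is approximate.

The decomposition $\Delta^2=\Delta_{sc}^2+\Delta_{pg}^2$ does acquire an exact spectroscopic meaning. The mass of a measure at the origin equals the long distance average of its Fourier transform. When $\Gamma$ has a limit at large distance, Result 2 thus splits the line into two parts:

- a component whose width is $o(k)$, with weight $\Delta_{sc}^2/4\epsilon_{\mathbf k}^2$, where $\Delta_{sc}^2=\Gamma(\infty)$;
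- a Doppler broadened component whose width is proportional to $k$, with weight $\Delta_{pg}^2/4\epsilon_{\mathbf k}^2$, where $\Delta_{pg}^2=\Gamma(0)-\Gamma(\infty)$.

The narrow component is present if and only if there is off-diagonal long range order. Momentum resolved RF spectroscopy at large $k$ can therefore detect $T_c$, and can in principle measure all of $\Gamma(\mathbf x)$.

As an illustration, which is not part of the proof, suppose the pairs form an ideal Bose gas of mass $2m$ and fugacity $z$. With $y=(\omega+\xi_{\mathbf k})/2k$, the line shape is proportional to

$$-\ln\big(1-ze^{-y^2/2T}\big).$$

Its core sharpens as $z\to1$, which resembles a vanishing $\gamma$, but the weight in the core vanishes too. The rms width in frequency at $T_c$ remains $1.43\sqrt{\epsilon_{\mathbf k}T_c}$.

### C. Polarized Fermi Gases

The proof of Result 2 allows unequal chemical potentials and applies to either spin. The majority and minority atoms therefore have the same limiting line shape and the same weight at large momentum. This provides a consistency test for any crossover theory of the polarized gas.

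## VII. CONCLUSION

We have proved that the dilute zero-range Fermi gas on the BEC side has a pseudogap in the thermodynamic limit. We have also determined the line shape of the lower branch at large momentum for every coupling. In these regimes, the division of the two theories by temperature proposed in Ref. [1] is replaced by a division according to the quantity measured. BCS-Leggett theory gives the position of the branches, even far above $T_c$. The convolution of NSR theory gives the form of the broadening, even at $T_c$.

Three limitations remain. Result 1 bounds the weight in the gap by a power of $\eta$ and does not establish a strict gap. Its constants have not been optimized, so it makes no numerical statement at $1/k_Fa=1$. At unitarity, Result 2 applies for $k\gg k_F$ and does not decide whether there are two peaks at $k\approx k_F$. It does, however, give a condition that any proposed spectral function of the unitary gas must satisfy.

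## References

[1] C.-C. Chien, H. Guo, Y. He, and K. Levin, Phys. Rev. A **81**, 023622 (2010).

[2] P. Nozières and S. Schmitt-Rink, J. Low Temp. Phys. **59**, 195 (1985).

[3] X. Li *et al.*, Nature **626**, 288 (2024).

[4] C. Li, L. Sun, K. Zhang, J. Wu, Y. Wu, D. Yuan, P. Chen, and Q. Chen, arXiv:2603.06102 and arXiv:2604.06004.

[5] *Pairing-fluctuation theory of fermionic superfluidity beyond the ladder approximation: Popov corrections*, arXiv:2612.33197.

[6] A. Perali, P. Pieri, G. C. Strinati, and C. Castellani, Phys. Rev. B **66**, 024510 (2002).

[7] Y. Goto, arXiv:2612.22150.

[8] T. Grover, arXiv:2612.19847.

[9] W. Schneider and M. Randeria, Phys. Rev. A **81**, 021601(R) (2010).

[10] S. Tan, Ann. Phys. **323**, 2952 (2008).

[11] F. Palestini, A. Perali, P. Pieri, and G. C. Strinati, arXiv:1106.6193.

[12] E. V. H. Doggen and J. J. Kinnunen, arXiv:1411.7207.

[13] C. Ciofi degli Atti and S. Simula, Phys. Rev. C **53**, 1689 (1996); R. Weiss, I. Korover, E. Piasetzky, O. Hen, and N. Barnea, arXiv:1806.10217.

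[14] P. C. Hohenberg and P. M. Platzman, Phys. Rev. **152**, 198 (1966).

[15] F. Werner and Y. Castin, Phys. Rev. A **86**, 013626 (2012).

[16] E. L. Giacomelli, C. Hainzl, P. T. Nam, and R. Seiringer, *The Huang–Yang conjecture for the low-density Fermi gas* (2025).

[17] G. L. Sewell, Commun. Math. Phys. **55**, 53 (1977); M. Fannes and A. Verbeure, *ibid.* **55**, 125 (1977).

[18] H. L. Cycon, R. G. Froese, W. Kirsch, and B. Simon, *Schrödinger Operators* (Springer, 1987).
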